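\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\N{\mathcal{N}}
\def\gl{\mathfrak{gl}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\spr{\mathrm{spr}\,}
\newcommand{\stat}[2]{\par\vspace{.1in}\noindent{\bf #1.} {\em #2}\par\vspace{.1in}}
\newcommand{\eop}{\hfill$\Box$\par\vspace{.1in}}
\begin{document}
\title{Transversality in the B. and M. Shapiro conjecture for complex points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $z_1,\ldots,z_n$ be distinct complex numbers such that the angles between the lines $z_jz_l$ and the real axis add up to less than $\pi/2$. We prove that $\prod(u-z_j)$ is then a regular value of the Wronski map, in every dimension. The statement fails if $\pi/2$ is replaced by a number greater than $2\pi/3$. A similar inequality guarantees transversality for arbitrary osculating Schubert conditions. We deduce that each of the real solutions in the Shapiro conjecture can be computed in polynomial time.
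\end{abstract}

Let $\nu=(\nu_1\geq\ldots\geq\nu_p\geq0)$ be a partition of $n$, and $X_\nu$ the set of $p$-dimensional spaces of complex polynomials which have a basis of degrees $d_r=\nu_r+p-r$. This is a Schubert cell, isomorphic to $\C^n$. The Wronskian of a basis, made monic, defines the {\em Wronski map} $W$ from $X_\nu$ to the space of monic polynomials of degree $n$. It is a finite map, and its degree is the number $f^\nu$ of standard Young tableaux of shape $\nu$.

B. and M. Shapiro conjectured that all preimages of a polynomial with real roots are real. Eremenko and Gabrielov proved this for $p=2$ in \cite{Ann,Elem}, and Mukhin, Tarasov and Varchenko for all $p$ in \cite{MTV1}; see also \cite{LP,KP}. Closely tied to the conjecture is the transversality theorem \cite{MTV2}: a polynomial with distinct real roots has exactly $f^\nu$ distinct preimages.

For complex roots transversality can fail, and one would like to know how far from the real line it persists. Continuity gives some neighborhood, and Speyer's theorem \cite{Sp} shows that it does not collapse when the roots collide. These arguments do not estimate its size. The number of preimages typically grows at least exponentially with $n$, so one might expect branch points exponentially close to the real locus. We show that this does not happen.

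For $z\neq z'$, let $\theta(z,z')\in[0,\pi/2]$ be the angle between the real axis and the line through $z$ and $z'$.

\stat{Theorem 1}{If $z_1,\ldots,z_n$ are distinct complex numbers and
\begin{equation}\label{angles}
\sum_{j<l}\theta(z_j,z_l)<\frac{\pi}{2},
\end{equation}
then for every $\nu$ there are exactly $f^\nu$ distinct spaces in $X_\nu$ with Wronskian $(u-z_1)\cdots(u-z_n)$.}

The condition holds when the points lie on a Lipschitz graph of slope less than $\pi/(n(n-1))$, however they are spaced. For $\nu=(d-1,d-1)$ we conclude that $2d-2$ points satisfying (\ref{angles}) are the critical points of exactly $\frac1d\binom{2d-2}{d-1}$ rational functions of degree $d$, up to fractional-linear transformations. For real points this is Theorem 2 of \cite{Elem}.

To include multiple roots, we say that a space in $X_\nu$ has {\em type $\lambda$} at a point $z$ if the orders of vanishing of its elements at $z$ are $\lambda_r+p-r$, $1\leq r\leq p$. This is a Schubert condition with respect to an osculating flag. For two partitions we put
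$$\langle\lambda,\mu\rangle=\sum_r\lambda_r\mu_r+\sum_r\lambda'_r\mu'_r,$$
where the prime denotes the conjugate partition.

\stat{Theorem 2}{Let $\lambda^1,\ldots,\lambda^m$ be non-empty partitions with at most $p$ parts and of total size $n$, and let $z_1,\ldots,z_m$ be distinct complex numbers such that
\begin{equation}\label{weights}
\sum_{j<l}\langle\lambda^j,\lambda^l\rangle\,\theta(z_j,z_l)<\pi.
\end{equation}
Then the Schubert conditions of types $\lambda^j$ at $z_j$ meet transversally in $X_\nu$. So the number of distinct solutions equals the Littlewood--Richardson number $c^\nu_{\lambda^1\ldots\lambda^m}$.}

Theorem 1 is the case when all $\lambda^j=(1)$. The theorem of \cite{MTV2} is the case when all angles are zero.

Some restriction on the angles is necessary. For $\nu=(2r,1)$, a space in $X_\nu$ is spanned by $u-c$ and a polynomial $g$. Their Wronskian $P=(u-c)g'-g$ satisfies $P'=(u-c)g''$, so the preimages of $P$ correspond to the roots $c$ of $P'$. If $P=(u-ih)(u^2-1)^r$, the roots of $P'$ other than $\pm1$ satisfy
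$$(2r+1)c^2-2irhc-1=0,$$
and they collide when $h=\sqrt{2r+1}/r$. For $r=1$ we get an equilateral triangle. Thus the best constant in (\ref{angles}) lies between $\pi/2$ and $2\pi/3$; we do not know its exact value. Large values of $r$ show that no fixed bound on the individual angles could replace (\ref{weights}).

Our last result concerns real points. For $a_1<\ldots<a_n$, the preimages $V_T(a)$ of $\prod(u-a_j)$ are labelled by the standard tableaux $T$ of shape $\nu$ \cite{DCG,Pur}; the labelling is recalled in Section 2.1. They extend continuously to $a_1\leq\ldots\leq a_n$, and then give the solutions of all real osculating Schubert problems.

\stat{Theorem 3}{There is a deterministic algorithm which, given a standard tableau $T$ with $n$ boxes, rational numbers $a_1\leq\ldots\leq a_n$ and a positive integer $N$, finds the coordinates of $V_T(a)$ with error at most $2^{-N}$. Its running time is bounded by one polynomial in $n$, $N$ and the bit length of the $a_j$, for all shapes of $T$.}

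Homotopy methods for Schubert problems \cite{HSS,LR} follow the optimal number of paths, but we know of no published polynomial bound for the cost of a path. In the related setting of the Richardson--Gaudin equations, the question of polynomial time is raised in \cite{Lutz}.

Theorems 1 and 2 are proved in Section 1. The algebraic results of \cite{MTV2,MTV3} reduce them to analytic continuation of the eigenvectors of the Gaudin operators. These eigenvectors govern the asymptotics of the Knizhnik--Zamolodchikov equations \cite{RV}. We turn this asymptotic relation into an exact integral formula, whose density decays like $e^{-\pi|\xi|}$. This is the origin of the number $\pi$ in (\ref{weights}). Two of the ingredients are known: the description of the Stokes matrices is due to Xu \cite{Xu1}, and their factorization is the construction of Kazhdan and Lusztig \cite{KL}. Both are proved here in the form we need. A link between such asymptotics and canonical bases was conjectured in \cite{Xu2}. Section 2 contains the proof of Theorem 3.

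\section{Proof of the main theorems}

\subsection{Gaudin operators}

If $L$ is a $\gl_p$-module and $z\in\C$, then $L(z)$ denotes the $\gl_p[t]$-module obtained by evaluation at $t=z$. The {\em Bethe algebra} $\B$ is a commutative subalgebra of $U(\gl_p[t])$ which commutes with $\gl_p$. Its elements act on $L_1(z_1)\otimes\cdots\otimes L_m(z_m)$ by operators depending polynomially on the $z_j$. We use the following two theorems.

\vspace{.1in}
\noindent(B1) \cite{MTV3} For distinct $z_1,\ldots,z_n$, the image of $\B$ acting on $\bigotimes_j\C^p(z_j)$ is generated by the operators
\begin{equation}\label{gaudin}
\sum_{l\neq j}\frac{s_{jl}}{z_j-z_l},\qquad1\leq j\leq n,
\end{equation}
where $s_{jl}$ is the transposition of the factors $j$ and $l$.

\vspace{.05in}
\noindent(B2) \cite[Sections 5, 6]{MTV2} Let $z_1,\ldots,z_m$ be distinct, let $L_\lambda$ be the irreducible module of highest weight $\lambda$, and let $E$ be the space of singular vectors of weight $\nu$ in $\bigotimes_jL_{\lambda^j}(z_j)$. The image of $\B$ acting on $E$ is isomorphic to the coordinate ring of the scheme-theoretic intersection in Theorem 2, and has dimension $\dim E=c^\nu_{\lambda^1\ldots\lambda^m}$. For real $z_j$ its spectrum on $E$ is simple.
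\vspace{.1in}

By (B2), it suffices to show that under condition (\ref{weights}) the space $E$ has a basis of common eigenvectors of $\B$. By (B1) and continuity, $\B$ acts on $\bigotimes_j\C^p(z_j)$ by symmetric matrices for all $z_j$, distinct or not.

We shall work with a deformation of (\ref{gaudin}). Let $e_w$, $w\in S_n$, be an orthonormal basis of the left regular representation of $S_n$. Fix real numbers $b_1<\ldots<b_n$, and put $B_je_w=b_{w^{-1}(j)}e_w$ and
$$H_j(z)=B_j+\sum_{l\neq j}\frac{s_{jl}}{z_j-z_l}.$$
These operators commute. They are real and symmetric on the chamber
$$\D=\{x\in\R^n:x_1<\ldots<x_n\}.$$

\subsection{An integral formula for eigenvectors}

Let $A(t)$ be a real symmetric matrix which depends continuously on $t$ in a closed interval $I$ around $0$. Define $\Phi(t,k)$ by
$$\partial_t\Phi=kA(t)\Phi,\qquad\Phi(0,k)=1.$$
This matrix is entire in $k$, and unitary for imaginary $k$.

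Consider a real vector $v(t)$ and a real scalar $\sigma(t)$ of class $C^1$, with $\sigma(0)=0$. We call the pair $(v,\sigma)$ {\em admissible with constant $C$} if
$$Av=\sigma'v\qquad\mbox{and}\qquad v(t)=F(t,\sigma(t)),$$
where
\begin{equation}\label{F}
F(t,s)=v(0)+\int_{-\infty}^\infty\frac{e^{-i\xi s}\Phi(t,i\xi)-1}{\xi}\,h(\xi)\,d\xi
\end{equation}
for some measurable vector function $h$ with $|h(\xi)|\leq Ce^{-\pi|\xi|}$. Differentiation gives
$$v'=i(A-\sigma')\int e^{-i\xi\sigma}\Phi(t,i\xi)h(\xi)\,d\xi.$$
Hence $v^\top v'=0$, so $|v|$ is constant. If $v\neq0$, then also $|v'|\leq2C\|A\|$.

\stat{Lemma 1}{Let $A_r\to A$ uniformly on $I$, and let $(v_r,\sigma_r)$ be admissible for $A_r$, with $|v_r|=1$ and the same constant $C$. Then a subsequence converges uniformly to a pair which is admissible for $A$ with constant $C$.}

{\em Proof.} The $v_r$ are equicontinuous. So along a subsequence $v_r$ and $\sigma_r'=v_r^\top A_rv_r$ converge uniformly, and $h_r$ converges weakly in $L^2$. The kernels in (\ref{F}) are uniformly bounded and converge locally uniformly in $\xi$. In view of the common bound for the $h_r$, we can pass to the limit.\eop

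For a real symmetric matrix, let $\spr$ denote the difference between its largest and smallest eigenvalues. This is a seminorm.

\stat{Proposition 1}{Suppose that $A(t)$ extends holomorphically to a neighborhood of the segment $[0,i]$, and that
$$\eta=\int_0^1\spr\re A(i\tau)\,d\tau<\pi.$$
Then every admissible pair with $|v|=1$ has an analytic continuation along $[0,i]$.}

{\em Proof.} Let $K$ be the set of pairs $(t,s)$ such that $t\in[0,i]$, $|s|\leq\max_{[0,i]}\|A\|$ and
\begin{equation}\label{growth}
\|e^{-i\xi s}\Phi(t,i\xi)\|\leq e^{\eta|\xi|}\quad\mbox{for all real }\xi.
\end{equation}
It is compact and contains $(0,0)$. A complex displacement of $(t,s)$ by a small distance $\delta$ multiplies the left side of (\ref{growth}) by at most $e^{c\delta|\xi|}$. Since $\eta<\pi$, the function $F$ is holomorphic in a neighborhood $K'$ of $K$.

For small real $t$ we have
\begin{equation}\label{ode}
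\sigma'=F(t,\sigma)^\top A(t)F(t,\sigma).
\end{equation}
This is a holomorphic differential equation in $K'$. Continue its solution along $[0,i]$ as far as possible within $K'$. The identities $AF=\sigma'F$ and $F^\top F=1$ persist, so $\sigma'$ remains an eigenvalue of $A$. Therefore $|\sigma'|\leq\|A\|$. As $A$ is symmetric, its Hermitian part is $\re A$, so $\re\sigma'$ lies between the extreme eigenvalues of $\re A$.

The matrix $Q(\tau)=e^{-i\xi\sigma(i\tau)}\Phi(i\tau,i\xi)$ satisfies
$$dQ/d\tau=-\xi(A-\sigma')Q,$$
and the Hermitian part of $A-\sigma'$ has norm at most $\spr\re A$. Gronwall's inequality now gives (\ref{growth}) with $s=\sigma(t)$. So the graph of the solution stays in the compact set $K$, and the solution reaches $t=i$. The continuation of $v$ is $F(t,\sigma(t))$.\eop

The main point of the proof is that the Gaudin eigenvectors are admissible.

\stat{Proposition 2}{Let $x(t)$, $t\in I$, be a linearly parametrized segment in $\D$, and $A(t)=\sum_jx_j'(t)H_j(x(t))$. There are admissible pairs $(v_w,\sigma_w)$, $w\in S_n$, such that for every $t$ the vectors $v_w(t)$ form an orthonormal basis of common eigenvectors of the $H_j(x(t))$. The constant $C$ depends only on $n$.}

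The proof occupies the next two sections.

\subsection{Stokes matrices}

Put $U(z)=\sum z_jB_j$, and let $U_w(z)$ be its eigenvalue on $e_w$. For every $k\in\C$, the Knizhnik--Zamolodchikov system
\begin{equation}\label{KZ}
dY=\Big(dU+k\sum_{j<l}s_{jl}\,d\log(z_l-z_j)\Big)Y
\end{equation}
is integrable on the set of points with distinct coordinates. If $Y(z,k)$ is a solution, then $\Psi(x)=Y(kx,k)$ satisfies
\begin{equation}\label{KZ2}
d\Psi=k\sum_jH_j(x)\,dx_j\,\Psi.
\end{equation}

We first construct solutions normalized at infinity. Let $\D'$ be one of the $n!$ chambers of $\R^n$, let $z\in i\D'$, and put $\delta=\min|z_j-z_l|$. We have
$$e^{-U}s_{jl}e^U=s_{jl}\exp\big((z_l-z_j)(B_l-B_j)\big),$$
and $B_l-B_j$ is invertible. So $Z=e^{-U}Y$ satisfies $dZ=k\,dG\,Z$, where $G$ is a sum of oscillatory exponential integrals, and $G=O(1/\delta)$. Consequently
$$d\big((1-kG)Z\big)=-k^2G\,dG\,Z.$$
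Along a ray on which all gaps between neighboring points grow with unit speed, the integral of $\|G\,dG\|$ is $O(1/\delta)$. Two such rays stay at bounded distance, and $dG\to0$ between them. Thus there is a unique matrix solution $Y_{\D'}$ with
\begin{equation}\label{norm}
e^{-U}Y_{\D'}=1+O(1/\delta),\qquad z\in i\D',\quad\delta\to\infty.
\end{equation}
It is entire in $k$. For imaginary $k$ it is unitary on $i\D'$, since (\ref{KZ}) is skew-Hermitian there.

Let $Y$ be the continuation of $Y_\D$ to the points $\zeta x$ with $x\in\D$, $\im\zeta\geq0$, $\zeta\neq0$. Let $\widetilde Y$ be the continuation of $Y_{-\D}$ to the points $\zeta x$ with $\im\zeta\leq0$, $\zeta\neq0$. By uniqueness,
\begin{equation}\label{conj}
\widetilde Y(z,k)=\overline{Y(\bar z,\bar k)}.
\end{equation}

For $j<l$ put $N_{jl}e_w=s_{jl}e_w$ if $w^{-1}(j)<w^{-1}(l)$, and $N_{jl}e_w=0$ otherwise. This operator strictly decreases $U_w(x)$ for every $x\in\D$. So the $N_{jl}$ generate a nilpotent real algebra $\N^+$ without unit. We denote its transpose by $\N^-$, and put $q=e^{i\pi k}$.

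\stat{Lemma 2}{At the points $\zeta x$ with $\pm\zeta>0$ we have $Y=\widetilde Y\,\Sigma^\pm(q)$, where $\Sigma^\pm\in1+\N^\pm[q,q^{-1}]$ does not depend on the $b_j$, and $\Sigma^\pm(q^{-1})\Sigma^\pm(q)=1$.}

{\em Proof.} (Compare \cite{Xu1}.) We start with the system
\begin{equation}\label{two}
\frac{dy}{d\tau}=\begin{pmatrix}\beta&k/\tau\\k/\tau&-\beta\end{pmatrix}y,\qquad\beta>0.
\end{equation}
Let $y$ and $\widetilde y$ be its matrix solutions asymptotic to $\mathrm{diag}(e^{\beta\tau},e^{-\beta\tau})$ at $i\infty$ and $-i\infty$. Across the right half-plane they are related by a unipotent Stokes matrix, $y=\widetilde y(1+cN)$, where $N$ sends the first basis vector to the second and the second to zero. The number $c$ is entire in $k$, and rescaling $\tau$ shows that it is independent of $\beta$.

The system is preserved when we replace $\tau$ by $-\tau$ and interchange the coordinates. Hence $\widetilde y=y(1+cN^\top)$ across the left half-plane. The trace of the monodromy is therefore $2+c^2$. The exponents at $0$ are $\pm k$, so this trace also equals $q^2+q^{-2}$. We obtain $c=\pm(q-q^{-1})$, with a sign independent of $k$.

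As $\zeta$ goes from $i$ to $-i$ through the right half-plane, the configuration $\zeta x$ makes a half-turn. This path is homotopic to a product of half-turns of two neighboring points, in which every pair $j<l$ occurs once, with $\tau=z_l-z_j$ passing from $i\R_+$ to $-i\R_+$ through the right half-plane. Each of these half-turns joins two adjacent chambers, and the corresponding solutions (\ref{norm}) differ by a constant matrix.

To find this matrix, send all other distances to infinity. The equation for $e^{-U}Y$ in the variable $\tau$ converges, locally uniformly, to the one which comes from a direct sum of systems (\ref{two}) on the planes spanned by $e_w$ and $s_{jl}e_w$. By (\ref{norm}), the normalized solutions converge as well. So the constant matrix is $1+cN_{jl}$, and $\Sigma^+$ is a product of such factors. In the same way $\Sigma^-$ is a product of the factors $1-cN_{jl}^\top$.

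For real $k$ and $\zeta$, equation (\ref{conj}) gives $Y=\overline Y\,\Sigma^\pm$. Hence $\overline{\Sigma^\pm}\,\Sigma^\pm=1$, which is the last assertion.\eop

\stat{Lemma 3}{There are $M^\pm\in1+q\N^\pm[q]$, independent of the $b_j$, such that $\Sigma^\pm(q)M^\pm(q)=M^\pm(q^{-1})$.}

{\em Proof.} We omit the sign $\pm$. Let $\Pi$ be the operator which keeps only the positive powers of $q$. The equation
$$M=1-\Pi\big((\Sigma-1)M\big)$$
is solved by finitely many iterations, because $\N$ is nilpotent. It implies $\Pi(\Sigma M)=0$, so $\Sigma(q)M(q)=M_1(q^{-1})$ with $M_1\in1+\N[q]$.

Put $L=M^{-1}M_1\in1+\N[q]$. The relation $\Sigma(q^{-1})\Sigma(q)=1$ becomes $L(q)=L(q^{-1})^{-1}$. The right side is a polynomial in $q^{-1}$, so $L$ is constant and $L^2=1$. As $L$ is unipotent, $L=1$.\eop

\subsection{Solutions bounded in half-planes}

For $x\in\D$ and $\pm\re k\geq0$, $k\neq0$, define
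$$\Psi^\pm(x,k)=\begin{cases}Y(kx,k)\,M^\pm(q),&\im k\geq0,\\\widetilde Y(kx,k)\,M^\pm(q^{-1}),&\im k\leq0.\end{cases}$$
By Lemmas 2 and 3, the two formulas agree for real $k$. So $\Psi^\pm$ are solutions of (\ref{KZ2}), holomorphic in the half-planes $\pm\re k>0$ and continuous up to the boundary except possibly at $0$. They satisfy $\Psi^\pm(x,\bar k)=\overline{\Psi^\pm(x,k)}$. For imaginary $k$ the first factors are unitary, and $M^\pm(0)=1$. Hence
\begin{equation}\label{axis}
\|\Psi^\pm(x,i\xi)\|\leq C,\qquad\|\Psi^+(x,i\xi)-\Psi^-(x,i\xi)\|\leq Ce^{-\pi|\xi|},
\end{equation}
where $C$ depends only on $n$. Moreover, the Gram matrix of the columns of $\Psi^+(x,i\xi)$ tends to $1$ as $\xi\to+\infty$.

Fix $w\in S_n$. We call a point $x\in\D$ {\em good} if for some real $s$ both functions
$$R^\pm(k)=e^{-ks}\Psi^\pm(x,k)e_w$$
are bounded in their half-planes.

\stat{Lemma 4}{If $a\in\D$ and $U(a)$ has distinct eigenvalues, then $ta$ is good for all large $t>0$.}

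{\em Proof.} Write $U=U(a)$ and $\Omega=\sum_{j<l}s_{jl}$. As a function of $\zeta$, the matrix $Y(\zeta a,k)$ satisfies $Y'=(U+k\Omega/\zeta)Y$. Near $t=\infty$ there is a holomorphic diagonalization
$$U+\Omega/t=g(t)\Lambda(t)g(t)^{-1},\qquad g=1+O(1/t),\qquad\Lambda=U+O(1/t^2).$$
The last estimate holds because $\Omega$ has zero diagonal. Let $D(t)=tU+O(1/t)$ be the primitive of $\Lambda$; it is real for real $t$. The substitution $Y=g(\zeta/k)\,Z\,e^{kD(\zeta/k)}$ gives
$$Z'=[\Lambda(\zeta/k),Z]+\Gamma Z,\qquad\|\Gamma\|\leq c|k|/|\zeta|^2.$$

Put $\rho=t_0|k|$, with a large constant $t_0$. Let $\Delta$ be the complement of the closed angle
$$\{i\rho-\alpha_1e^{i\pi/3}-\alpha_2e^{2i\pi/3}:\alpha_1,\alpha_2\geq0\}.$$
The region $\Delta$ avoids the disc $|\zeta|<\rho/2$. With each point it contains the rays from that point in the directions $e^{i\pi/3}$ and $e^{2i\pi/3}$. In $\Delta$ consider the equations
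$$Z_{\alpha\beta}(\zeta)=\delta_{\alpha\beta}-\int_\zeta^\infty\exp\Big(-\int_\zeta^{\zeta'}(\Lambda_\alpha-\Lambda_\beta)\Big)\,(\Gamma Z)_{\alpha\beta}(\zeta')\,d\zeta',\qquad\alpha,\beta\in S_n,$$
where we integrate along the first ray if $U_\alpha\geq U_\beta$, and along the second otherwise. For large $t_0$ the exponential has modulus at most $1$. The integral of $\|\Gamma\|$ along either ray is $O(|k|/\max(\rho,\im\zeta))$, which is $O(1/t_0)$. So we have a contraction on the bounded holomorphic functions in $\Delta$. Its fixed point $Z$ is bounded uniformly in $k\neq0$, and tends to $1$ as $\zeta\to i\infty$. Since $kD(\zeta/k)-\zeta U\to0$, the resulting solution is $Y$.

For $t>t_0$ and $\im k\geq0$, the point $\zeta=kt$ lies in $\Delta$. Thus $Y(kta,k)e^{-kD(t)}$ is bounded in the upper half-plane. When $t$ is large, the entries of $D(t)$ are ordered in the same way as those of $U$. By the definition of $\N^\pm$, the matrix $e^{kD(t)}M^\pm(q)e^{-kD(t)}$ is then bounded for $\pm\re k\geq0$, $\im k\geq0$. So $\Psi^\pm(ta,k)e^{-kD(t)}$ is bounded in this quadrant, and by symmetry in the half-plane. We take $s=D_w(t)$.\eop

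{\em Proof of Proposition 2.} For any $x\in\D$ and real $s$ put
$$J(\xi)=R^+(i\xi)-R^-(i\xi).$$
By (\ref{axis}), $|J(\xi)|\leq Ce^{-\pi|\xi|}$. We claim that $R^\pm$ are bounded if and only if there is a constant vector $v$ with
\begin{equation}\label{cauchy}
R^\pm(k)=v+\frac1{2\pi}\int_{-\infty}^\infty\frac{J(\xi)\,d\xi}{k-i\xi},\qquad\pm\re k>0.
\end{equation}
Indeed, the integral belongs to the Hardy space $H^2$ of each half-plane and has jump $J$. If $R^\pm$ are bounded, their differences with the integral form an entire function, which is constant by Liouville's theorem. Conversely, an $H^2$ function with bounded boundary values is bounded.

At a good point we have $|R^\pm|\leq C$ by the Phragm\'en--Lindel\"of principle. The vector $v$ is the limit of $R^+(k)$ as $k\to+\infty$, so it is real. As $R^+-v$ is square integrable on the imaginary axis and $|R^+(i\xi)|\to1$, we have $|v|=1$. It follows that
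$$s=\lim_{k\to+\infty}k^{-1}\log|\Psi^+(x,k)e_w|.$$
So $s$ is determined by $x$. By (\ref{KZ2}), it is a Lipschitz function on the good points of any compact convex subset of $\D$.

Now suppose that a segment $x(t)$ consists of good points. Put $\sigma(t)=s(x(t))-s(x(0))$ and $Q(k)=e^{-k\sigma(t)}\Phi(t,k)$. Indicating the dependence on $t$ by a subscript, we have $R_t^+=QR_0^+$ and $J_t=QJ_0$. So (\ref{cauchy}) gives
$$v(t)=Q(k)v(0)+\frac1{2\pi}\int\frac{Q(k)-Q(i\xi)}{k-i\xi}\,J_0(\xi)\,d\xi.$$
Letting $k\to0$ we obtain $v(t)=F(t,\sigma(t))$, with $h=J_0/(2\pi i)$. In particular, $v$ is continuous. Next, integrate the equation $\partial_tR^+=k(A-\sigma')R^+$ over an interval, divide by $k$, and let $k\to+\infty$. We get $Av=\sigma'v$ almost everywhere. Then $\sigma'=v^\top Av$ is continuous, and $(v,\sigma)$ is admissible with constant $C$.

Let us extend such a segment to a maximal interval of its line inside $\D$. For all real $s$ and all $t$ in this interval, $F(t,s)$ is real analytic, by the estimate used in Proposition 1. It is real because $J_0(-\xi)=\overline{J_0(\xi)}$. Continue $\sigma$ as a solution of (\ref{ode}). The identity $F^\top F=1$ persists, so $|\sigma'|\leq\|A\|$, and the solution exists on the whole interval. With $s=s(x(0))+\sigma(t)$ and $v=F(t,\sigma(t))$, both sides of (\ref{cauchy}) are real analytic in $t$ for each $k$. So (\ref{cauchy}) persists, and the whole interval consists of good points.

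Together with Lemma 4, this shows that $a\in\D$ is good whenever $U(a)$ has distinct eigenvalues. Such points are dense. Since $s$ is locally Lipschitz and $|R^\pm|\leq C$, the set of good points is closed in $\D$. Thus every point is good.

We have obtained an admissible pair $(v_w,\sigma_w)$ on every segment, for every $w$. The vector $v_w$ depends only on the point $x$, and segments through $x$ have all directions. So $v_w$ is an eigenvector of every $H_j(x)$. Finally, along some sequence $\xi\to+\infty$ we have $R^+(i\xi)\to v_w$ for all $w$ at once. The remark after (\ref{axis}) shows that the $v_w$ are orthonormal.\eop

\subsection{Completion of the proof}

Let $z_j=x_j+iy_j$ be as in Theorem 2. All weights in (\ref{weights}) are at least $2$, so the $x_j$ are distinct, and we may assume that $x_1<\ldots<x_m$. Put $z_j(t)=x_j+ty_j$, so that $z_j(i)=z_j$. Choose a real interval $I$ around $0$ on which these points keep their order.

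Divide $\{1,\ldots,n\}$ into consecutive blocks $I_j$ of sizes $|\lambda^j|$, and put
$$\Omega_{jl}=\sum_{\alpha\in I_j,\ \beta\in I_l}s_{\alpha\beta},\qquad A(t)=\sum_{j<l}\Omega_{jl}\,\frac{y_l-y_j}{z_l(t)-z_j(t)}.$$
For small $\epsilon>0$, the points with coordinates $z_j(t)+\epsilon\alpha$, $\alpha\in I_j$, form a segment in $\D$. We apply Proposition 2 to it. Then we use Lemma 1 twice, letting first all $b_\alpha\to0$, and then $\epsilon\to0$. Pairs of indices from the same block contribute nothing to the matrix in Proposition 2, so these matrices converge to $A(t)$. In the limit we obtain $n!$ pairs $(v_w,\sigma_w)$, admissible for $A$, with orthonormal vectors.

Let $\pi_0$ be any real $S_n$-equivariant map from the regular representation to $(\C^p)^{\otimes n}$. After the first passage to the limit, our vectors are common eigenvectors of the operators (\ref{gaudin}). By (B1), their images under $\pi_0$ are eigenvectors of $\B$ or zero. This property survives the second passage to the limit. So it holds for $\pi_0v_w(t)$, when all factors in the block $I_j$ are evaluated at $z_j(t)$.

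We realize the space $E$ of (B2) as a subspace of $(\C^p)^{\otimes n}$ defined over $\R$. It is invariant under $\B$ and under the $\Omega_{jl}$. All these operators are symmetric, so they commute with the orthogonal projection $\pi_1$ onto $E$. Hence the pairs $(\pi_1\pi_0v_w,\sigma_w)$ are admissible for the restriction of $A$ to $E$, and their non-zero vectors are eigenvectors of $\B$.

As $\pi_0$ and $w$ vary, the vectors $\pi_1\pi_0v_w(0)$ span $E$. Choose a basis among them, and normalize. The spectrum of $\B$ on $E$ is simple at $t=0$. So for small real $t$ we obtain an orthonormal basis $v^1(t),v^2(t),\ldots$ of $E$, consisting of eigenvectors of $\B$ which belong to admissible pairs.

It remains to check the hypothesis of Proposition 1 on $E$. Let
$$\gamma(\lambda)=\sum_r\Big(\binom{\lambda_r}{2}-(r-1)\lambda_r\Big)$$
be the sum of the contents of the boxes of $\lambda$. If $\lambda=\lambda^j$ and $\mu=\lambda^l$, then $\Omega_{jl}$ acts on a component $L_\kappa$ of $L_\lambda\otimes L_\mu$ as the scalar $\gamma(\kappa)-\gamma(\lambda)-\gamma(\mu)$. In the dominance order we have $(\lambda'+\mu')'\leq\kappa\leq\lambda+\mu$, and $\gamma$ is increasing. So this scalar lies between $-\sum\lambda'_r\mu'_r$ and $\sum\lambda_r\mu_r$. Thus $\spr\Omega_{jl}\leq\langle\lambda^j,\lambda^l\rangle$ on $E$. Furthermore,
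$$\re\frac{y_l-y_j}{z_l(i\tau)-z_j(i\tau)}=\frac{d}{d\tau}\arg\big(z_l(i\tau)-z_j(i\tau)\big),$$
and this argument is monotone in $\tau$. Therefore
$$\int_0^1\spr\re A(i\tau)\,d\tau\leq\sum_{j<l}\langle\lambda^j,\lambda^l\rangle\,\theta(z_j,z_l)<\pi.$$

By Proposition 1, the vectors $v^\alpha(t)$ continue analytically to $t=i$. The identities $(v^\alpha)^\top v^\beta=\delta_{\alpha\beta}$ persist, so these vectors still form a basis of $E$. They also remain eigenvectors of $\B$, whose operators are polynomials in $t$. This proves Theorems 1 and 2.\eop

\section{Computation of the real solutions}

We follow one branch of $W^{-1}$ by summing Taylor series. This is a familiar numerical method for the Gaudin model \cite{Far}. The principle that a region free of singularities yields a fast algorithm is also known, see \cite{Bar}. Theorem 1 supplies such a region.

\subsection{Bounds and labels}

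Let $p\leq n$ be the number of rows of $T$. A space $V\in X_\nu$ has a unique basis
$$f_r=u^{d_r}+\sum_jc_{rj}u^j,\qquad0\leq j<d_r,\quad j\notin\{d_1,\ldots,d_p\}.$$
The $n$ numbers $c=(c_{rj})$ are the coordinates meant in Theorem 3.

Karp and Purbhoo \cite[Section 1.2]{KP} proved the following. If $V\in X_\nu$ has Wronskian $\prod(u-z_j)$, then its Pl\"ucker coordinates in the basis $u^j/j!$ are, up to a common factor, eigenvalues of the operators
$$\beta^\lambda=\sum_{J\subset\{1,\ldots,n\},\ |J|=|\lambda|}\ \sum_{w\in S_J}\chi^\lambda(w)\,w\prod_{j\notin J}(-z_j)$$
on the irreducible $S_n$-module of type $\nu$. Here $\chi^\lambda$ is the irreducible character, and $\beta^\nu$ is the scalar $n!/f^\nu$. Hence each $c_{rj}$ is an eigenvalue of a multi-affine matrix polynomial in $z$, whose coefficients are real, symmetric and of norm $2^{O(n\log n)}$. So for all complex $z$,
\begin{equation}\label{size}
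|c|\leq2^{O(n\log n)}(1+\max|z_j|)^n.
\end{equation}
By Weyl's inequality for eigenvalues of symmetric matrices, the same bound holds for the derivatives $\partial c/\partial a_j$ of every branch over $\D$. In particular, the branches extend to the closure of $\D$ as locally Lipschitz functions. Since $W$ is an open map, they still exhaust its fibers.

The labels are defined by induction, with the operation used in \cite{DCG,Elem}. Let $T'$, of shape $\mu$, be obtained from $T$ by deleting the entry $n$, which stands in row $r$. Take the basis of a space in $X_\mu$ with coordinates $c'$, and add $\tau u^{d_r}$ to its $r$-th element. We require that the Wronski determinant of the new basis be equal to
\begin{equation}\label{start}
\kappa\,(1-u/a_n)\prod_{j<n}(u-a_j).
\end{equation}
This is a system of $n+1$ equations for $c',\tau,\kappa$. When $1/a_n=0$, it has a solution with $\tau=0$ given by $V_{T'}(a_1,\ldots,a_{n-1})$. The Jacobian matrix at this solution is block triangular. Its diagonal blocks are two non-zero integers and a non-zero integer multiple of the derivative of $W$ on $X_\mu$. So for large $a_n$ there is a unique nearby solution. It has $\tau\neq0$, and it defines the branch $V_T$. Different tableaux give different limits as $a_n\to\infty$, so all $f^\nu$ branches are obtained.

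\subsection{The algorithm}

{\em Proof of Theorem 3.} We may replace $a_j$ by $a_j+j2^{-N'}$, with $N'$ of polynomial size, because of the Lipschitz bound. So we assume that the $a_j$ are distinct. Let $\ell$ be the sum of $n$ and their bit lengths. We call a quantity {\em moderate} if it is at most $2^{\ell^{O(1)}}$.

Consider points of $\D$ whose coordinates and inverse gaps are moderate. There $c$ and $\partial c/\partial a$ are moderate by Section 2.1, and hence so is the norm of the inverse of $W'(c)$. The first two derivatives of $W$ are moderate on every ball of moderate radius. Both $W$ and $W'$ are given by determinants, and can be evaluated in polynomial time.

We insert the roots one at a time, and describe the last stage; the others are the same. Suppose that $V_{T'}(a_1,\ldots,a_{n-1})$ has been computed. By the bounds just stated and Kantorovich's theorem, there is a moderate integer $t_0>a_n$ for which Newton's method solves (\ref{start}), with $t_0$ in place of $a_n$, to any required precision in polynomial time. It starts from $V_{T'}$. The number $1/|\tau|$ is moderate, so passing to the coordinates $c$ multiplies the error by a moderate factor.

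It remains to move the last root from $t_0$ to $a_n$. Put
$$P_t=(u-t)\prod_{j<n}(u-a_j),\qquad r_l=\frac{t_l-a_{n-1}}{n},\qquad t_{l+1}=\max(a_n,\ t_l-r_l/2).$$
The sequence $t_l$ reaches $a_n$ after $\ell^{O(1)}$ steps. If $t$ is complex and $|t-t_l|\leq r_l$, then
$$\sum_{j<n}\theta(a_j,t)\leq(n-1)\arcsin\frac1n\leq\frac\pi2-\frac\pi{2n}.$$
The roots of $P_t$ have moderate inverse distances. So there is $\epsilon>0$, with $1/\epsilon$ moderate, such that the roots of $P_t+P^*$ are distinct and satisfy (\ref{angles}) for all these $t$, and for all polynomials $P^*$ of degree less than $n$ with coefficients at most $\epsilon$. By Theorem 1, our branch of $W^{-1}(P_t+P^*)$ is a holomorphic function $c(t,P^*)$ on this polydisc. By (\ref{size}), it is moderate there.

Let $\widetilde c$ be a dyadic approximation to $c(t_l,0)$ with error $\delta$. Put $P^*=W(\widetilde c)-P_{t_l}$. If $\delta$ is smaller than the reciprocal of a suitable moderate number, then $\widetilde c=c(t_l,P^*)$. Cauchy's estimates give two bounds. First, $c(t_{l+1},P^*)$ differs from $c(t_{l+1},0)$ by a moderate multiple of $\delta$. Second, it differs by a moderate multiple of $2^{-J}$ from the sum of the first $J$ terms of its Taylor series in $t-t_l$. We take $J=\lceil\log_2(1/\delta)\rceil$.

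These Taylor coefficients are rational, and we compute them exactly. They are found one after another from $W(c(t,P^*))=P_t+P^*$, by solving linear systems with the matrix $W'(\widetilde c)$. Their length is polynomial. Indeed, after clearing denominators, the equation for $c-\widetilde c$ has integer coefficients. If $\Delta$ is the determinant of its linear part, then the denominator of the $j$-th coefficient divides $\Delta^{2j-1}$, by induction. Its size is controlled by Cauchy's estimates. We sum the $J$ terms and round to a dyadic number.

Each step thus takes time polynomial in $\ell$ and $\log(1/\delta)$, and multiplies the error bound by a moderate factor. There are $\ell^{O(1)}$ steps in all stages together, so the product of these factors is again moderate. It is therefore enough to work with $N+\ell^{O(1)}$ binary digits.\eop

\end{document}
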